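\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\uu}{{\bf u}}
\newcommand{\UU}{{\bf U}}
\newcommand{\hx}{\hat x}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Large Nonradial Perturbations of Stationary Waves for the Exterior Problem of Multidimensional Burgers Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the viscous vector Burgers equation outside a ball in $\R^n$, $n\ge2$, with radial boundary velocity $v_-$ and radial far field velocity $v_+<0$. The radial stationary wave was known to be stable under small radial perturbations, and under small nonradial perturbations with an exponential weight. For $|v_-|\le|v_+|$ we prove that it attracts every continuous perturbation of order $o(1/|x|)$. The perturbation may be arbitrarily large, nonradial and rotational, and the viscosity and the radius are arbitrary. The decay condition is sharp: an arbitrarily weak swirl of order $1/|x|$ prevents convergence, and the wave is unstable in $L^\infty$. On the whole range of $v_\pm$ for which the wave exists, we prove that it attracts all radial solutions, with no smallness or integrability assumption, and that its basin of attraction is open among nonradial perturbations of the above order. Algebraic and exponential convergence rates are also obtained.
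\end{abstract}

\section{Introduction}

Let $n\ge2$, $\mu>0$, $r_0>0$ and $\Omega=\{x\in\R^n:|x|>r_0\}$, and write $r=|x|$, $\hx=x/r$. We consider the large time behavior of solutions of
\begin{equation}\label{ibvp}
\begin{aligned}
\uu_t+(\uu\cdot\nabla)\uu&=\mu\Delta\uu, && t>0,\ x\in\Omega,\\
\uu(t,x)&=v_-\hx, && t>0,\ r=r_0,\\
\uu(t,x)-v_+\hx&\to0, && r\to\infty,\\
\uu(0,x)&=\uu_0(x), && x\in\Omega,
\end{aligned}
\end{equation}
where $\uu$ takes values in $\R^n$ and $v_+<0$. A time-independent solution of the form $\UU=\phi(r)\hx$ is called a stationary wave.

On the half line, the stability of stationary waves goes back to \cite{LMN,LN}. The study of radial solutions of \eqref{ibvp} began in \cite{H14,H16,HM}. For $v_+<0$ the following is known.
\begin{itemize}
\item Hashimoto and Matsumura \cite{HM} constructed the wave for $n\ge4$ and $v_-\le|v_+|+\mu(n-1)/r_0$, and proved its radial stability on part of this range. Yang, Zhao and Zhao \cite{YZZ} covered all of this range and obtained decay rates, for radial perturbations whose anti-derivative is small in $H^2$. Zhao and Zhao \cite{ZZ} treated $n=2$. Both \cite{YZZ} and \cite{ZZ} ask whether the smallness assumption can be removed.
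\item Q. Zhao \cite{Z1} showed that, for every $n\ge2$, the wave exists if and only if
\begin{equation}\label{range}
v_-<v_*:=|v_+|\frac{K_{\nu+1}(\rho)}{K_\nu(\rho)},\qquad \nu=\frac n2-1,\quad \rho=\frac{|v_+|r_0}{2\mu}.
\end{equation}
Here $v_*>|v_+|$, and for $n\geq 4$ this range contains that of \cite{YZZ}. The same paper proves stability under nonradial perturbations that are small both in $L^\infty$ and in an $L^2$ space with exponentially growing weight. This is the result closest to ours.
\end{itemize}
Small nonradial perturbations were also studied in \cite{H20} for $v_+=0$ and in \cite{Z2} for $v_+>0$.

Our aim is to remove the smallness assumption and to find how fast a nonradial perturbation has to decay. Table \ref{tab} compares our results with the earlier ones.

\begin{table}[ht]
\centering
\caption{Convergence to the stationary wave for $v_+<0$}\label{tab}
\begin{tabular}{|c|l|c|}
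\hline
Boundary condition & Initial perturbation & Result\\
\hline
$v_-\le|v_+|+\mu(n-1)/r_0$ & radial, small, anti-derivative in $H^2$ & \cite{YZZ}\\
$v_-<v_*$ & nonradial, small, exponential weight & \cite{Z1}\\
\hline
$|v_-|\le|v_+|$ & nonradial, any size, $o(1/r)$ & Theorem \ref{T1}\\
$v_-<v_*$ & radial, any size, $o(1)$ & Theorem \ref{T2}\\
$v_-<v_*$ & large radial plus small nonradial, $o(1/r)$ & Theorem \ref{T2}\\
$v_-<v_*$ & nonradial, small, $O(1/r)$ & fails, Theorem \ref{T3}\\
\hline
\end{tabular}
\end{table}

For nonradial data, \eqref{ibvp} is a system. The scalar comparison principle is lost, and the Hopf--Cole transformation \cite{Co,Ho} does not apply to rotational flows. The weighted energy identity contains a cubic term which has no sign. We get around these difficulties with three ideas.
\begin{itemize}
\item If $|\uu|<|v_+|$, then a weighted form of the quotient $|\uu-\UU|/\sqrt{v_+^2-|\uu|^2}$ obeys a maximum principle, however large $\uu-\UU$ is. This is in the spirit of the maximum principle of J\"ager and Kaul \cite{JK} for harmonic maps.
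\item The angular momentum $x\wedge\uu$ is carried in from infinity almost unchanged. This controls the far field and explains the threshold $1/r$.
\item A large perturbation may drive a shock outwards. To keep it going, the flow behind it would have to cross the central region with almost no loss of speed and almost no angular momentum. In dimension $n\ge2$, diffusion rules this out.
\end{itemize}
The last step uses stochastic characteristics, a classical tool (see e.g.\ \cite{CI}). A stopped stochastic estimate of the angular momentum, combined with scalar Burgers comparison, was used for small data and $v_+>0$ in \cite{Z2}. The Bessel weight and the coercivity estimate in Lemma \ref{wave} are due to \cite{Z1}.

Section 2 contains the basic differential inequalities and the statements of the theorems. The theorems are proved in Section 3.

\vskip2mm
\noindent\textbf{Notations:} $I_\nu$ and $K_\nu$ are the modified Bessel functions. For a vector field $f$ we put $x\wedge f=(x_if_j-x_jf_i)_{i<j}$ and $\curl f=(\partial_if_j-\partial_jf_i)_{i<j}$, and $|\nabla f|$ is the Frobenius norm. Thus $|x\wedge f|/r$ is the length of the tangential part of $f$. The space $\mathcal C_0$ consists of the continuous fields on $\overline\Omega$ that vanish on $\partial\Omega$ and at infinity. We set
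\[
N[f]=\big(|x\wedge f|^2+r^{3/2}|f|^2\big)^{1/2},\qquad \|f\|_\X=\sup_\Omega N[f],\qquad
\X=\Big\{f\in\mathcal C_0:\lim_{r\to\infty}N[f]=0\Big\}.
\]
Every $f\in\mathcal C_0$ with $f=o(1/r)$ belongs to $\X$. Positive constants $c,C$ may change from line to line, and may always depend on $n,\mu,r_0,v_\pm$.

\section{Preliminaries and main results}

Assume \eqref{range}. We normalize the problem by
\[
\uu(t,x)=v_+\,b\Big(\frac{v_+^2t}{2\mu},\frac{|v_+|x}{2\mu}\Big),\qquad \beta=\frac{v_-}{v_+}.
\]
Except in the three theorems and the remarks following them, $t,x,r$ now denote the new variables and $\Omega=\{r>\rho\}$. Then \eqref{ibvp} becomes
\begin{equation}\label{eq}
Lb=0,\qquad b|_{r=\rho}=\beta\hx,\qquad \lim_{r\to\infty}(b-\hx)=0,\qquad\text{where } L=\partial_t-\tfrac12\Delta-b\cdot\nabla .
\end{equation}
We shall often use the product rule $L(fg)=fLg+gLf-\nabla f\cdot\nabla g$. Define
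\begin{equation}\label{h}
h(r)=r^{-\nu}\big(I_\nu(r)+dK_\nu(r)\big),\qquad
d=\frac{I_{\nu+1}(\rho)-\beta I_\nu(\rho)}{K_{\nu+1}(\rho)+\beta K_\nu(\rho)} .
\end{equation}
The first lemma is contained in \cite[Section 2]{Z1}. We include a short proof.

\begin{lemma}\label{wave}
We have $h>0$, $\Delta h=h$, and $h$ is comparable to $r^{-(n-1)/2}e^r$. The stationary wave of \eqref{eq} is $B=\nabla\log h=\Phi(r)\hx$, and
\begin{equation}\label{asym}
\Phi=1-\frac{n-1}{2r}+O(r^{-2}),\quad \Phi'=O(r^{-2}),\quad
H:=\nabla B=\Phi'\,\hx\otimes\hx+\frac\Phi r(I-\hx\otimes\hx).
\end{equation}
There is $\kappa>0$ such that, whenever $hf\in H^1_0(\Omega;\R^n)$,
\begin{equation}\label{coer}
Q(f):=\int_\Omega h^2\big(|\nabla f|^2-2f\cdot Hf\big)\,dx\ge\kappa\int_\Omega h^2\big(|\nabla f|^2+|f|^2\big)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{range} says that the denominator of $d$ is positive. Hence $h(\rho)>0$, and $h>0$ because $I_\nu/K_\nu$ is increasing. Bessel's equation gives $\Delta h=h$, that is, $\Phi'+\Phi^2+(n-1)\Phi/r=1$, and the choice of $d$ gives $\Phi(\rho)=\beta$. The standard expansions of $I_\nu,K_\nu$ at infinity now yield the assertions up to \eqref{asym}.

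Integration by parts gives $\int h^2|\nabla f|^2=\|hf\|_{H^1}^2$ and Witten's identity \cite{W}
\[
Q(f)=\int_\Omega h^2\big(|\curl f|^2+(\dv f+2B\cdot f)^2\big)\,dx.
\]
If \eqref{coer} fails, there are $f_j$ with $\|hf_j\|_{H^1}=1$ and $Q(f_j)\to0$. Since $H\to0$ at infinity, a weak limit $f$ satisfies $2\int h^2f\cdot Hf=1$. So $f\ne0$ and $Q(f)\le0$, whence $\curl f=0$ and $\dv f=-2B\cdot f$. Extend $f$ by zero, and $B$ analytically, a little across $\partial\Omega$. The extension solves $\Delta f=-2\nabla(B\cdot f)$, so it is analytic. It vanishes on an open set, and therefore $f=0$, a contradiction.
\end{proof}

Throughout the paper we write
\[
a=b-B,\quad q=b\cdot\hx,\quad M=x\wedge b=x\wedge a,\quad w=r^{3/4}a,\quad N=N[a]=|(M,w)|,\quad m(t)=\|b(t)\|_{L^\infty}.
\]
We use the following standard consequences of the maximum principle and linear parabolic theory (\cite{LSU}; compare \cite[Section 2]{Z2}). For each $a_0\in\mathcal C_0$ there is a unique global solution with $a\in C([0,\infty);\mathcal C_0)$ and $\|\nabla b(t)\|_{L^\infty}\le C(1+t^{-1/2})$. It is smooth for $t>0$, and each of its derivatives is bounded for $t\ge1$. On bounded time intervals it depends continuously on $a_0$ in $L^\infty$. The function $m(t)\ge1$ is nonincreasing. Since $N\le Cr$ and the drift is bounded, the maximum principle can be applied to powers of $N$ on unbounded regions.

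The next lemma controls the far field. Put $\Theta(\ell)=\sup\{N(0,x):x\in\Omega,\ r\ge\ell\}$.

\begin{lemma}\label{far}
There are constants $C_1>0$ and $R_1>\rho+1$, independent of the solution, such that $\Phi\ge\frac{19}{20}$ for $r\ge R_1$ and the operator $L_1=L-C_1r^{-3/2}$ has the following properties.
\begin{itemize}
\item[(i)] $L_1N^{3/2}\le0$ wherever $N>0$ and $q\ge0$.
\item[(ii)] Wherever $r\ge R_1$ and $q\ge\frac9{10}$, the functions $g=1+r^{-1/4}$ and $e^{-\frac85r+\psi(t)}$, with $\psi'\ge-\frac1{20}$, are supersolutions of $L_1$.
\end{itemize}
Moreover, with $C$ depending on a bound for $m(0)$,
\begin{equation}\label{finite}
N(t,x)\le e^{Ct}\big(\Theta(\ell)+\|a_0\|_\X\,e^{(\ell-r)/2}\big),\qquad \ell\ge0 .
\end{equation}
In particular, $a_0\mapsto a(t)$ maps $\X$ continuously into $\X$.
\end{lemma}

\begin{proof}
We have $La=Ha$, $Lx=-b$ and $\curl b=\curl a$. The product rule gives
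\begin{equation}\label{Mw}
\begin{aligned}
LM&=-\curl b=O\big(r^{-3/4}|\nabla w|+r^{-7/4}|w|\big),\\
Lw&=Hw-\frac{3q}{4r}w+O\big(r^{-1}|\nabla w|+r^{-2}|w|\big).
\end{aligned}
\end{equation}
By \eqref{asym},
\begin{equation}\label{Hw}
w\cdot Hw=\Phi'(w\cdot\hx)^2+\Phi\,r^{-3/2}|M|^2\le Cr^{-3/2}N^2 .
\end{equation}
For $Z=(M,w)$, Young's inequality therefore yields
\begin{equation}\label{N2}
LN^2=2Z\cdot LZ-|\nabla Z|^2\le-\tfrac12|\nabla Z|^2+C_1r^{-3/2}N^2-\frac{3q}{2r}|w|^2 .
\end{equation}
Since $LN^{3/2}=\frac34N^{-1/2}(LN^2+\frac12|\nabla N|^2)$ and $|\nabla N|\le|\nabla Z|$, we get (i). Assertion (ii) follows, for $R_1$ large, from
\[
Lg=\tfrac q4r^{-5/4}+O(r^{-9/4}),\qquad
Le^{-\frac85r+\psi}=\Big[\psi'+\tfrac85\Big(q-\tfrac45+\tfrac{n-1}{2r}\Big)\Big]e^{-\frac85r+\psi}.
\]
Finally, \eqref{N2} gives $LN^2\le CN^2$ everywhere, and $N=0$ on $\partial\Omega$. Comparison with $e^{C't}(\Theta(\ell)^2+\|a_0\|_\X^2e^{\ell-r})$ proves \eqref{finite}. This tail bound upgrades continuous dependence in $L^\infty$ to continuous dependence in $\X$.
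\end{proof}

The following lemma is the key to large perturbations.

\begin{lemma}\label{quot}
Wherever $|b|<1$ and $a\ne0$, the functions $\zeta=\sqrt{1-|b|^2}$ and $J=h|a|/\zeta$ satisfy
\[
J_t\le\tfrac12\Delta J+\nabla\log\zeta\cdot\nabla J .
\]
\end{lemma}

\begin{proof}
Let $P=\partial_t-\frac12\Delta+\frac12$ and $z=ha$. From $a_t=\frac12\Delta a+(B\cdot\nabla)a+(a\cdot\nabla)b$ and $\Delta h=h$ we obtain $Pz=(z\cdot\nabla)b$. Hence $P|z|\le|\nabla b|\,|z|$. On the other hand, $L\zeta^2=|\nabla b|^2$, so that
\[
2\zeta P\zeta=|\nabla b|^2+|\nabla\zeta|^2+2\zeta\,b\cdot\nabla\zeta+\zeta^2
=|\nabla b|^2+|\nabla\zeta+\zeta b|^2+\zeta^4\ge2\zeta^2|\nabla b| .
\]
Thus $|z|$ is a subsolution and $\zeta$ is a positive supersolution of the same operator $P-|\nabla b|$. The inequality for their quotient follows.
\end{proof}

We can now state the main results. The first one has no smallness or symmetry assumption.

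\begin{theorem}\label{T1}
Let $n\ge2$, $\mu,r_0>0$, $v_+<0$ and $|v_-|\le|v_+|$. For every $\uu_0$ with $\uu_0-\UU\in\X$, the solution of \eqref{ibvp} satisfies
\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{x\in\Omega}|\uu(t,x)-\UU(x)|=0 .
\end{equation}
\end{theorem}

The second result holds whenever the wave exists. It also gives the convergence rate in Theorem \ref{T1}.

\begin{theorem}\label{T2}
Let $n\ge2$, $\mu,r_0>0$, $v_+<0$ and $v_-<v_*$.
\begin{itemize}
\item[(i)] If $\uu_0=v_0(r)\hx$, where $v_0$ is continuous, $v_0(r_0)=v_-$ and $v_0(\infty)=v_+$, then \eqref{conv} holds.
\item[(ii)] If $\uu_0-\UU\in\X$ has sufficiently small norm, then \eqref{conv} holds and $\|\uu(t)-\UU\|_\X\le C\|\uu_0-\UU\|_\X$ for all $t\geq0$. The set of perturbations in $\X$ for which \eqref{conv} holds is open in $\X$.
\item[(iii)] If $\uu_0-\UU\in\X$ and \eqref{conv} holds, then, with $C$ depending on $\uu_0$,
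\[
\|\uu(t)-\UU\|_\X\le C\Big(\sup_{r\ge ct}N[\uu_0-\UU]+e^{-ct}\Big).
\]
In particular, the rate is $O(t^{-\alpha})$ if $\uu_0-\UU=O(r^{-1-\alpha})$ with $\alpha>0$, and it is exponential if $\uu_0-\UU$ decays exponentially.
\end{itemize}
\end{theorem}

The third result shows that the condition $x\wedge\uu_0\to0$ cannot be relaxed to smallness of $x\wedge\uu_0$. Fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

\begin{theorem}\label{T3}
Under the assumptions of Theorem \ref{T2}, there are $\gamma_0,c>0$ such that, for all $|\gamma|\le\gamma_0$ and all $\ell\ge r_0$, the solution with
\[
\uu_0=\UU+\gamma\,\chi_0(r/\ell)\,r^{-2}(-x_2,x_1,0,\dots,0)
\]
satisfies $\liminf_{t\to\infty}\|\uu(t)-\UU\|_{L^\infty}\ge c|\gamma|$.
\end{theorem}

\begin{remark}
For continuous compatible data, $\uu_0-\UU\in\X$ means that $\uu_0=v_+\hx+o(r^{-3/4})$ and $x\wedge\uu_0\to0$. This holds if $\uu_0-\UU=o(1/r)$, and by Theorem \ref{T3} the order $o(1/r)$ cannot be replaced by $O(1/r)$. Letting $\ell\to\infty$ with $\gamma$ fixed shows that $\UU$ is not even Lyapunov stable in the norm $\|r^\alpha\cdot\|_{L^\infty}$ for any $0\le\alpha<1$. By contrast, the wave with $v_+>0$ is stable in $L^\infty$ \cite{Z2}.
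\end{remark}

\begin{remark}
Theorem \ref{T2}(i) answers in full the question of \cite{YZZ,ZZ} on large radial perturbations. We do not know whether Theorem \ref{T1} extends to $v_-<v_+$ or to $|v_+|<v_-<v_*$. There the boundary speed exceeds $|v_+|$, so Lemma \ref{quot} does not apply near the boundary, and we treat only nonradial data close to radial ones. We also do not claim that the exponent $3/4$, which concerns only the radial component, is optimal.
\end{remark}

\section{Proofs of the main results}

Each theorem is proved in its own subsection.

\subsection{Proof of Theorem \ref{T1}}

Here $|\beta|\le1$ and $a_0\in\X$, and constants may depend on the solution. We first confine the large part of the perturbation to a fixed ball, and then apply Lemma \ref{quot} to the limits of the solution as $t\to\infty$.

For $R\ge R_1$, we say that $b(t)$ is \emph{settled beyond $R$} if
\[
N^{3/2}(t,x)\le g(r)+e^{-\frac85(r-R)}\qquad\text{for } r\ge R .
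\]
This property persists when $R$ is increased, and it implies
\begin{equation}\label{settled}
N\le3,\qquad |b-\hx|\le Cr^{-3/4}\qquad\text{for } r\ge R .
\end{equation}
Let $\mathcal R(t)$ be the least such $R$. It is finite because $a(t)\in\X$. To a large number $S$ we always attach
\[
\varepsilon=S^{-7/10},\qquad D=3\log S .
\]
We begin by showing that the unsettled region spreads at most at the Rankine--Hugoniot speed, up to a small error.

\begin{lemma}\label{front}
The following holds for all sufficiently large $S$. Let $T\ge1$, $1-2\varepsilon\le k\le m(0)$ and
\[
\sigma=\frac{k-1}2+\varepsilon\ge0,\qquad R(t)=S+D+\sigma(t-T).
\]
Suppose that $b(T)$ is settled beyond $S$. Suppose also that, for $T\le t\le T'$, we have $R(t)+D\le2S$ and $q\ge-k$ on the sphere $r=R(t)-D$. Then $b(t)$ is settled beyond $R(t)+D$ for $T\le t\le T'$.
\end{lemma}

\begin{proof}
Put $A=(k+1)/2$ and $\eta=S^{-9/10}$, and let $V(s)$ solve
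\[
V'+V^2=A^2+2\eta s,\qquad V(0)=0 .
\]
On $|s|\le D$, the function $V$ lies between the two functions $A_\pm\tanh(A_\pm s)$, where $A_\pm^2=A^2\pm2\eta D$. Hence $|V-A\tanh(As)|\le C\eta D\le\varepsilon/4$ and $|V'|\le C$. Since $A-\sigma=1-\varepsilon$ and $A+\sigma=k+\varepsilon$, the profile $\Psi=V-\sigma$ satisfies
\begin{equation}\label{Psi}
\tfrac12\Psi''+(\Psi+\sigma)\Psi'=\eta,\qquad \Psi\le1-\tfrac\varepsilon2,\qquad \Psi(-D)<-k,\qquad \Psi\ge\tfrac9{10}\ \text{ on }[2,D].
\end{equation}

By \eqref{settled}, $q(T,x)>1-\varepsilon/4$ for $r\ge S$. Assume, on an interval $[T,t_1]\subset[T,T']$, that
\begin{equation}\label{boot}
q\ge1-\varepsilon/3\qquad\text{for } r\ge R(t)+D .
\end{equation}
Then $q>\Psi(r-R(t))$ on the parabolic boundary of the shell $|r-R(t)|\le D$. At a first point of contact inside the shell we would have $b\cdot\nabla q=\Psi\Psi'$ and
\[
Lq\le-(\sigma+\Psi)\Psi'-\tfrac12\Psi''-\frac{n-1}{2r}\Psi'\le-\eta+\frac CS .
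\]
This is impossible for large $S$, because $Lq=b\cdot L\hx-\nabla b:\nabla\hx=O(1/r)$ for $t\ge1$. So $q>\Psi$ in the shell, and $q\ge\frac9{10}$ for $r\ge R(t)+2$.

In this last region we compare $N^{3/2}$ with $g+e^{-\frac85(r-R(t)-D)}$, using Lemma \ref{far}. The required inequality holds at $t=T$. It also holds on $r=R(t)+2$, where $N^{3/2}\le CS^{3/2}\le e^{\frac85(D-2)}$. Thus $b(t)$ is settled beyond $R(t)+D$ on $[T,t_1]$. By \eqref{settled}, this improves the bound in \eqref{boot} to $1-\varepsilon/4$. Since $b$ is uniformly continuous, the argument continues up to $T'$.
\end{proof}

Next we introduce the backward stochastic characteristics. Given $(t,x)$ and a Brownian motion $W$ in $\R^n$, let
\[
dX_s=Y_s\,ds+dW_s,\qquad Y_s=b(t-s,X_s),\qquad X_0=x,
\]
until $X$ reaches $\partial\Omega$. It\^o's formula reads $d[f(t-s,X_s)]=-Lf\,ds+\nabla f\cdot dW_s$. In particular, $Y$ is a bounded martingale. Let $\tau\le s_0\le t-1$ be a stopping time not exceeding the hitting time of $\partial\Omega$. Doob's inequality and It\^o's isometry give
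\begin{equation}\label{doob}
\tfrac14\,\E\sup_{s\le\tau}|Y_s-Y_0|^2\le\E\int_0^\tau|\nabla b|^2ds=\E|Y_\tau|^2-|Y_0|^2\le m(t-s_0)^2-|Y_0|^2 .
\end{equation}

\begin{lemma}\label{speed}
As $t\to\infty$, we have $m(t)\le1+Ct^{-3/4}$ and $\mathcal R(t)=o(t)$.
\end{lemma}

\begin{proof}
Let $m_\infty=\lim m(t)\ge1$. Fix $T\ge1$, $k=m(T)$ and $\sigma_0>(k-1)/2$. For large $S$, Lemma \ref{front} applies on $[T,T+S/\sigma_0]$. It gives $\mathcal R(t)\le S+2D+\sigma_0(t-T)$ on this interval, and $\mathcal R\le2S$ at its end. Repeating this with $2S,4S,\dots$, we get $\mathcal R(t)\le\sigma_0t+O(\log t)$. Therefore
\begin{equation}\label{Rlin}
\limsup_{t\to\infty}\frac{\mathcal R(t)}t\le\frac{m_\infty-1}2 .
\end{equation}

We claim that, for large $t$,
\begin{equation}\label{rec}
m(t)-1\le\tfrac1{10}\big(m(t/10)-1\big)+Ct^{-3/4}.
\end{equation}
We may assume that $m(t)>1$. Then $m(t)=|b(t,x)|$ for some $x\in\Omega$. If $|x|\ge(\frac{m_\infty-1}2+\frac1{10})t$, the claim follows from \eqref{Rlin} and \eqref{settled}.

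Otherwise, start a characteristic at $(t,x)$. Let $\tau$ be the least of $9t/10$, the hitting time of $\partial\Omega$, and the first time at which $|Y_s-Y_0|=\frac1{10}$. By \eqref{doob}, the last alternative has probability at most $400(m(t/10)^2-m(t)^2)$, which is less than $\frac1{10}$ for large $t$. In that case we use $|Y_\tau|\le m(t/10)$. If $X_\tau\in\partial\Omega$, then $|Y_\tau|=|\beta|\le1$. If $\tau=9t/10$ and $|W_\tau|\le t/10$, then
\[
|X_\tau|\ge\tfrac9{10}\big(m_\infty-\tfrac1{10}\big)t-|x|-\tfrac t{10}\ge\tfrac25m_\infty t\ge\mathcal R(t/10),
\]
and so $|Y_\tau|\le1+Ct^{-3/4}$. Finally, the event $|W_{9t/10}|>t/10$ has probability $O(1/t)$. Since $m(t)=|Y_0|\le\E|Y_\tau|$, we obtain \eqref{rec}.

As $\frac1{10}<10^{-3/4}$, iteration of \eqref{rec} shows that $t^{3/4}(m(t)-1)$ is bounded. Thus $m_\infty=1$, and \eqref{Rlin} gives $\mathcal R(t)=o(t)$.
\end{proof}

Let $\mathcal W$ be the set of all locally uniform limits on $\R\times\overline\Omega$ of $b(t_j+\cdot,\cdot)$ with $t_j\to\infty$. It is nonempty, compact and invariant under time translations. Each $\tilde b\in\mathcal W$ satisfies the differential equation and the boundary condition in \eqref{eq}, and $|\tilde b|\le1$ by Lemma \ref{speed}. In fact,
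\begin{equation}\label{strict}
|\tilde b|<1\quad\text{in }\R\times\Omega .
\end{equation}
Indeed, suppose that $\tilde b$ equals a unit vector $\xi$ at an interior point. The strong maximum principle for $\tilde b\cdot\xi$ gives $\tilde b\equiv\xi$ at earlier times, which contradicts the boundary condition. By compactness, there are $\eta_0\in(0,\frac1{10}]$ and $T_0\ge1$ such that
\begin{equation}\label{eta0}
|b|\le1-2\eta_0\qquad\text{for } r=\rho+1,\ t\ge T_0 .
\end{equation}

We now show that the outflow behind a distant front is slower than the inflow ahead of it.

\begin{lemma}\label{outflow}
The following holds for all sufficiently large $S$. Suppose that $t-10S\ge T_0$, that $m(t-10S)\le1+\varepsilon$, and that $b$ is settled beyond $2S$ throughout $[t-10S,t]$. Then $q(t,x)\ge-1+3\varepsilon$ for $|x|=S$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails at points $(t,x)$ along a sequence $S\to\infty$. Start a characteristic at $(t,x)$ and put $\xi=-\hx$. Then $Y_0\cdot\xi>1-3\varepsilon$ and $|Y_0|\le1+\varepsilon$, so $|Y_0-\xi|^2\le C\varepsilon$. Let $\tau$ be the lesser of $10S$ and the first time at which $|Y_s-Y_0|=\eta_0$. Up to time $\tau$ we have $|Y_s|>1-2\eta_0$, so by \eqref{eta0} the path stays in $r>\rho+1$. From \eqref{doob},
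\begin{equation}\label{var}
\E\sup_{s\le\tau}|Y_s-\xi|^2+\E\int_0^\tau|\nabla b|^2ds+\mathbb P(\tau<10S)\le C\varepsilon .
\end{equation}

Let $M_s=X_s\wedge Y_s$. By \eqref{settled} and the boundedness of $b$, we always have $|M_s|\le CS$. If $\tau=10S$ and $|W_\tau|\le S$, then $|X_\tau|\ge8S-2S$, and so $|M_\tau|\le3$. Hence $\E|M_\tau|\le3+CS(\varepsilon+S^{-1})$. Using $LM=-\curl b$, It\^o's formula and \eqref{var}, we find for every fixed $s$ that
\begin{equation}\label{Msmall}
\E|M_{\min(s,\tau)}|\le\E|M_\tau|+C\,\E\int_0^\tau|\nabla b|\,ds'\le C\big(1+S\varepsilon+\sqrt{S\varepsilon}\big)\le CS^{3/10}.
\end{equation}

We show that this is less than the noise must produce. We work on the event $\tau=10S$, whose probability tends to one. Write $O_P(S^\alpha)$ for a random variable which, divided by $S^\alpha$, is bounded in probability. By \eqref{var}, $\sup_s|Y_s-\xi|=O_P(S^{-7/20})$. Since $x+S\xi=0$,
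\[
X_S=\int_0^S(Y_s-\xi)\,ds+W_S=O_P(S^{13/20}).
\]
With $S'=S+S^{13/20}$, it follows that
\begin{align*}
M_{S'}-M_S&=X_S\wedge(Y_{S'}-Y_S)+\int_S^{S'}(Y_s-Y_{S'})\,ds\wedge Y_{S'}+(W_{S'}-W_S)\wedge Y_{S'}\\
&=(W_{S'}-W_S)\wedge\xi+O_P(S^{3/10}).
\end{align*}
By \eqref{Msmall}, we get $(W_{S'}-W_S)\wedge\xi=O_P(S^{3/10})$. But the length of this quantity is distributed as $S^{13/40}$ times the length of a standard Gaussian vector in $\R^{n-1}$. Since $n\ge2$ and $\frac{13}{40}>\frac3{10}$, we have a contradiction.
\end{proof}

\begin{proposition}[Confinement]\label{confine}
The function $\mathcal R(t)$ is bounded for large $t$. Moreover, $|\tilde b-B|\le Ce^{-\frac{16}{15}r}$ on $\R\times\Omega$, uniformly for $\tilde b\in\mathcal W$.
\end{proposition}

\begin{proof}
Take $T$ large and $S=T/20$. By Lemma \ref{speed}, $b$ is settled beyond $S$ throughout $[T-10S,T]$, and $m(T-10S)\le1+\varepsilon$. We use Lemma \ref{front} with $k=1-2\varepsilon$, so that $\sigma=0$ and $R(t)-D=S$. At time $T$ we have $q>0$ on $r=S$. As long as $q\ge-1+2\varepsilon$ on $r=S$, Lemma \ref{front} shows that $b(t)$ is settled beyond $2S$, and then Lemma \ref{outflow} gives $q\ge-1+3\varepsilon$ on $r=S$. By continuity, $b(t)$ is settled beyond $2S$ for all $t\ge T$.

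Thus $q\ge\frac9{10}$ and $N\le3$ for $r\ge2S$, $t\ge T$. Since $a(T)\in\X$, Lemma \ref{far} gives in this region, for each $\delta>0$,
\[
N^{3/2}\le\delta g+C_\delta\,e^{-\frac85r-\frac t{20}}+Ce^{-\frac85r},
\]
with $C$ independent of $\delta$. Let $t\to\infty$ and then $\delta\to0$.
\end{proof}

We can now finish the proof. For $\tilde b\in\mathcal W$, define $\zeta$, $J$ and $L$ with $\tilde b$ in place of $b$. By \eqref{strict}, $\zeta>0$ in $\R\times\Omega$. We check that $J\to0$ at both ends of $\Omega$, uniformly in $t$ and $\tilde b$.

For large $r$, \eqref{asym} and Proposition \ref{confine} give $\zeta^2\ge c/r$ and $h|\tilde b-B|\le Ce^{-r/15}$. So $J\to0$ as $r\to\infty$.

In the shell $\rho\le r\le\rho+1$ we have $L\zeta^2\ge0$, while $L(e^{2(r-\rho)}-1)\le0$ because $|\tilde b|\le1$. On $r=\rho+1$ we have $\zeta^2\ge\eta_0$ by \eqref{eta0}. Apply the comparison principle in the shell, with the initial time tending to $-\infty$, so that the contribution of the initial values disappears. This gives $\zeta^2\ge c(r-\rho)$. Since $|\tilde b-B|\le C(r-\rho)$, we get $J\to0$ as $r\to\rho$.

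If the supremum of $J$ over $\mathcal W\times\R\times\Omega$ were positive, it would therefore be attained, since $\mathcal W$ is compact and translation invariant. By Lemma \ref{quot} and the strong maximum principle, $J$ would be a positive constant on the corresponding time slice. This contradicts its decay at infinity. Hence $\mathcal W=\{B\}$, that is, $a(t)\to0$ locally uniformly on $\overline\Omega$. By Proposition \ref{confine} and \eqref{settled}, $|a|\le3r^{-3/4}$ outside a fixed ball for large $t$. So the convergence is uniform, and Theorem \ref{T1} is proved.

\subsection{Proof of Theorem \ref{T2}}

From now on only \eqref{range} is assumed. We start with (i). Radial solutions $b=q(t,r)\hx$ satisfy the scalar equation
\[
q_t=\tfrac12\Big(q_r+\frac{n-1}rq+q^2\Big)_r ,
\]
for which the comparison principle holds.

Suppose first that $q_0-\Phi$ has compact support. Let $\theta$ be the bounded radial solution of
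\[
\theta_t=\tfrac12\Delta\theta+B\cdot\nabla\theta,\qquad \theta_r(t,\rho)=0,\qquad \theta(0,r)=\exp\int_\rho^r(q_0-\Phi)\,ds .
\]
Then $\theta\ge\inf\theta(0,\cdot)>0$. As $e^{t/2}h\theta$ solves the heat equation, the Hopf--Cole transformation gives $b=B+\nabla\theta/\theta$. The field $z=h\nabla\theta$ solves $z_t=\frac12(\Delta z-z)+Hz$, with zero boundary values and compactly supported initial values. By \eqref{coer},
\[
\frac d{dt}\|z\|_{L^2}^2=-Q(\nabla\theta)\le-\kappa\|z\|_{L^2}^2 .
\]
Since $H$ is bounded, $\|z(t+1)\|_{L^\infty}\le C\|z(t)\|_{L^2}$. Hence $a=z/(h\theta)\to0$ uniformly.

For general $q_0$, note that \eqref{range} is an open condition. So for $\lambda$ near $1$ there is a stationary profile $\Phi_\lambda$ with $\Phi_\lambda(\rho)=\beta$ and $\Phi_\lambda(\infty)=\lambda$, namely
\[
\Phi_\lambda(r)=\lambda\,\frac{I_{\nu+1}(\lambda r)-d_\lambda K_{\nu+1}(\lambda r)}{I_\nu(\lambda r)+d_\lambda K_\nu(\lambda r)} ,
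\]
with $d_\lambda$ continuous in $\lambda$. This formula shows that $\Phi_\lambda\to\Phi$ uniformly as $\lambda\to1$. The functions $\min(q_0,\Phi_{1-\delta})$ and $\max(q_0,\Phi_{1+\delta})$ enclose $q_0$, and they are compactly supported perturbations of $\Phi_{1-\delta}$ and $\Phi_{1+\delta}$. By the first case, applied with $(1\mp\delta)v_+$ in place of $v_+$, the corresponding solutions converge uniformly to these profiles. Comparison, followed by $\delta\to0$, proves (i).

Parts (ii) and (iii) rest on the next estimate, in which only the $L^\infty$ norm has to be small.

\begin{proposition}[A Priori Estimate]\label{apriori}
There are $\delta,c,C>0$, independent of the solution and of $T$, with the following property. If $a_0\in\mathcal C_0$, $\|a_0\|_\X<\infty$ and $\|a(t)\|_{L^\infty}\le\delta$ on $[0,T]$, then
\begin{equation}\label{ape}
\|a(t)\|_\X\le C\big(\Theta(ct)+e^{-ct}\|a_0\|_\X\big),\qquad 0\le t\le T .
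\end{equation}
\end{proposition}

\begin{proof}
Take $\delta=\min(\frac\kappa2,\frac1{20})$, so that $q\ge\frac9{10}$ for $r\ge R_1$. Let $\lambda=\min(\frac\kappa8,\frac1{30})$ and $A=\|a_0\|_\X$. We may assume $A>0$. For a fixed $\ell\ge0$ put
\[
G(t)=\Theta(\ell)+Ae^{2\ell-\lambda t},\qquad \Lambda=\sup\{N(t,x)/G(t):0\le t\le T,\ r\le R_1\}<\infty .
\]
All constants below are independent of $\ell$. By Lemma \ref{far}, for $r\ge R_1$,
\[
N^{3/2}\le\Theta(\ell)^{3/2}g+A^{3/2}e^{-\frac85(r-\ell)-\frac t{20}}+(\Lambda G)^{3/2}e^{-\frac85(r-R_1)} .
\]
Consequently, on all of $[0,T]\times\Omega$,
\begin{equation}\label{NG}
N\le CG(t)\big(1+\Lambda e^{-\frac{16}{15}r}\big).
\end{equation}

It remains to bound $\Lambda$. Let $R\ge R_1+1$, and let $\chi$ be a cutoff equal to $1$ for $r\le R$ and to $0$ for $r\ge R+1$, with $|\nabla\chi|\le2$. Put $f=\chi a$ and $y(t)=\int h^2|f|^2dx$. Multiplying
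\[
a_t=\frac1{2h^2}\dv(h^2\nabla a)+Ha+(a\cdot\nabla)a
\]
by $2h^2\chi^2a$ and integrating, we get
\[
y'=-Q(f)+2\int_\Omega h^2f\cdot(a\cdot\nabla)f\,dx+\int_\Omega h^2\big(|\nabla\chi|^2-2\chi\,a\cdot\nabla\chi\big)|a|^2dx .
\]
By \eqref{coer} and $|a|\le\kappa/2$, the second term is at most $Q(f)/2$. In the third term we use \eqref{NG} and $h^2r^{n-1}\le Ce^{2r}$. With $C$ independent of $R$, this gives
\[
y'\le-\tfrac\kappa2y+CG^2\big(e^{2R}+\Lambda^2e^{-2R/15}\big).
\]
Now $y(0)\le Ce^{2R}G(0)^2$, and $G(s)^2\le e^{\kappa(t-s)/4}G(t)^2$ for $s\le t$. Hence
\[
y(t)\le CG(t)^2\big(e^{2R}+\Lambda^2e^{-2R/15}\big).
\]
We have $L|a|^2\le C|a|^2$ and $a=0$ on $\partial\Omega$. For $t\ge1$, the local boundedness estimate for subsolutions therefore gives $\sup_{r\le R_1}|a(t)|^2\le C\sup_{[t-1,t]}y$. For $t\le1$, \eqref{finite} gives $N\le CA\le CG(t)$. Altogether,
\[
\Lambda\le C\big(e^R+\Lambda e^{-R/15}\big).
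\]
Fixing $R$ large, we obtain $\Lambda\le C$. So $N\le CG$ by \eqref{NG}, and the choice $\ell=\lambda t/4$ yields \eqref{ape}.
\end{proof}

Since $\|a\|_{L^\infty}\le C\|a\|_\X$ and $\Theta\le\|a_0\|_\X$, a continuity argument in $L^\infty$ shows that \eqref{ape} holds for all $t\ge0$ when $\|a_0\|_\X$ is small. This proves the first assertion of (ii).

Suppose next that $a_0\in\X$ and $\|a(t)\|_{L^\infty}\to0$. Then Proposition \ref{apriori} applies from some time $T_1$ on. By \eqref{finite},
\[
\sup_{r\ge2\ell}N(T_1,x)\le C\big(\Theta(\ell)+e^{-\ell/2}\big),
\]
and (iii) follows. In particular, $a(t)\to0$ in $\X$. By the continuous dependence in Lemma \ref{far}, all solutions with nearby data in $\X$ enter the small ball on which convergence has just been proved. This gives the openness in (ii) and finishes the proof of Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T3}}

The normalization multiplies $\gamma$ and $\ell$ by fixed nonzero constants, so we may take
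\[
a_0=\gamma\chi_0(r/\ell)\,r^{-2}(-x_2,x_1,0,\dots,0),\qquad \ell\ge\rho .
\]
Then $\|a_0\|_\X\le C|\gamma|$ uniformly in $\ell$. Proposition \ref{apriori} does not require $N[a_0]\to0$. For small $\gamma$, the same continuity argument as above therefore gives, for all $t\geq0$, that $N\le C|\gamma|$, and that $q\ge\frac9{10}$ for $r\ge R_1$.

Let $p=(x_1^2+x_2^2)/r^2$. This function is homogeneous of degree zero, and the tangential part of $b$ is $O(1/r)$. Hence $Lp=O(r^{-2})$. Put
\[
F=(M_{12}-\gamma p)^2+|w|^2\le C\gamma^2 .
\]
By \eqref{Mw} and \eqref{Hw}, for $r\ge R_1$,
\[
LF\le-|\nabla w|^2+C|\gamma|\,r^{-3/4}|\nabla w|+C\gamma^2r^{-3/2}\le C\gamma^2r^{-3/2}.
\]
In the same region, $Lr^{-1/4}\ge C_1r^{-3/2}$ by Lemma \ref{far}(ii). Moreover $M_{12}(0,x)=\gamma p(x)$ for $r\ge2\ell$, so $F(0,x)\to0$ at infinity. For every $\eta>0$, the maximum principle thus gives
\[
F\le C\gamma^2r^{-1/4}+\eta+C_{\eta,\ell}\,e^{-\frac85r-\frac t{20}},\qquad r\ge R_1,
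\]
with $C$ independent of $\gamma,\ell,\eta$. It follows that
\[
\limsup_{t\to\infty}|M_{12}(t,x)-\gamma p(x)|\le C|\gamma|\,r^{-1/8}.
\]
Fix $R\ge R_1$ with $CR^{-1/8}\le\frac12$, and take $x=(R,0,\dots,0)$. There $p=1$ and $M_{12}=Ra_2$. Hence $\liminf_{t\to\infty}|a(t,x)|\ge|\gamma|/(2R)$, with $R$ independent of $\gamma$ and $\ell$. This proves Theorem \ref{T3}.

\begin{thebibliography}{99}\small

\bibitem{Co} J. D. Cole, On a quasi-linear parabolic equation occurring in aerodynamics. {\it Quart. Appl. Math.} {\bf 9} (1951), 225--236.

\bibitem{CI} P. Constantin and G. Iyer, A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations. {\it Comm. Pure Appl. Math.} {\bf 61} (2008), 330--345.

\bibitem{H14} I. Hashimoto, Asymptotic behavior of radially symmetric solutions for Burgers equation in several space dimensions. {\it Nonlinear Anal.} {\bf 100} (2014), 43--58.

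\bibitem{H16} I. Hashimoto, Behavior of solutions for radially symmetric solutions for Burgers equation with a boundary corresponding to the rarefaction wave. {\it Osaka J. Math.} {\bf 53} (2016), 799--811.

\bibitem{H20} I. Hashimoto, Stability of the radially symmetric stationary wave of the Burgers equation with multi-dimensional initial perturbations in exterior domain. {\it Math. Nachr.} {\bf 293} (2020).

\bibitem{HM} I. Hashimoto and A. Matsumura, Asymptotic behavior toward nonlinear waves for radially symmetric solutions of the multi-dimensional Burgers equation. {\it J. Differential Equations} {\bf 266} (2019), 2805--2829.

\bibitem{Ho} E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$. {\it Comm. Pure Appl. Math.} {\bf 3} (1950), 201--230.

\bibitem{JK} W. J\"ager and H. Kaul, Uniqueness and stability of harmonic maps and their Jacobi fields. {\it Manuscripta Math.} {\bf 28} (1979), 269--291.

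\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, {\it Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., Providence, 1968.

\bibitem{LMN} T.-P. Liu, A. Matsumura and K. Nishihara, Behaviors of solutions for the Burgers equation with boundary corresponding to rarefaction waves. {\it SIAM J. Math. Anal.} {\bf 29} (1998), 293--308.

\bibitem{LN} T.-P. Liu and K. Nishihara, Asymptotic behavior for scalar viscous conservation laws with boundary effect. {\it J. Differential Equations} {\bf 133} (1997), 296--320.

\bibitem{W} E. Witten, Supersymmetry and Morse theory. {\it J. Differential Geom.} {\bf 17} (1982), 661--692.

\bibitem{YZZ} T. Yang, H.-J. Zhao and Q.-S. Zhao, Asymptotics of radially symmetric solutions for the exterior problem of multidimensional Burgers equation. arXiv:1908.03354.

\bibitem{ZZ} H.-J. Zhao and Q.-S. Zhao, Radially symmetric stationary wave for two-dimensional Burgers equation. arXiv:2001.06749.

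\bibitem{Z1} Q.-S. Zhao, Spectral stability and nonlinear asymptotics of radial steady states for the viscous vector Burgers equation in an exterior domain with negative far field. arXiv:2611.34055.

\bibitem{Z2} Q.-S. Zhao, Nonradial asymptotic stability of radial steady states for the viscous vector Burgers equation in an exterior domain with positive far field. arXiv:2611.34061.

\end{thebibliography}
\end{document}
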